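\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb H^{n+1}}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\LL}{\mathcal L}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ska}[1]{\langle#1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Convergence of dual flows]{A short proof of the convergence of dual flows in hyperbolic space and de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Yu proved that, under suitable convexity assumptions, a contracting curvature flow in hyperbolic space shrinks to a round point, while the polar hypersurfaces in de Sitter space expand to a totally geodesic slice. We give a short proof of this theorem, which rests on standard parabolic theory, the maximum principle and integration by parts. The exponential convergence of the rescaled flows is obtained without strict concavity of the speed, and horoconvexity is replaced by a weaker condition.
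\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \cite{Yu} H.~Yu carried Gerhardt's theory of dual flows in the sphere \cite{GerS} over to hyperbolic space $\Hn$ and de Sitter space $N$. The two flows are the contracting flow
\begin{equation}\label{flow}
\dot x=-F\nu
\end{equation}
in $\Hn$, with exterior normal $\nu$, and the expanding flow
\begin{equation}\label{dualflow}
\dot{\tilde x}=-\tilde F^{-1}\tilde\nu,\qquad \tilde F(\kappa_i)=\frac1{F(\kappa_i^{-1})},
\end{equation}
in $N$, with past directed normal $\tilde\nu$. Here $F$ is a function of the principal curvatures, defined in the positive cone $\varGamma_+\subset\mathbb R^n$. Our purpose is to give a simpler proof of the main theorem of \cite{Yu}. Throughout $n\ge2$, as is tacitly assumed there.

\begin{assumption}\label{ass}
The function $F\in C^\infty(\varGamma_+)$ is symmetric, 1-homogeneous and concave, with $F_i=\partial F/\partial\kappa_i>0$ and $F(1,\dots,1)=1$. The hypersurface $M_0\subset\Hn$ is smooth, closed, connected and strictly convex, with circumradius $R$. One of the following conditions holds:
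\begin{enumerate}
\item $\tilde F$ is concave and $\kappa_i>\tanh R$ on $M_0$ for all $i$;
\item $\tilde F$ is convex.
\end{enumerate}
\end{assumption}

\begin{thm}\label{main}
Under Assumption \ref{ass}, let $M(t)$ and $\tilde M(t)$ be the solutions of \eqref{flow} and \eqref{dualflow} starting from $M_0$ and from its polar hypersurface.
\begin{enumerate}[\upshape(i)]
\item The flows have the same maximal time interval $[0,T^*)$, $T^*$ is finite, and $M(t)$, $\tilde M(t)$ are polar to each other for every $t$.
\item The $M(t)$ shrink to a point $x_0$. If $x_0$ is moved to the Beltrami point by an isometry, then the $\tilde M(t)$ lie in $N_-=\{\tau<0\}$ and converge smoothly to the totally geodesic slice $\{\tau=0\}$, which is isometric to $\Sn$.
\item Write $M(t)$ and $\tilde M(t)$ as graphs of $u$ and $u^*$ over $\Sn$, and let $\Theta=\arccosh e^{T^*-t}$ be the radius of the spherical solution that vanishes at time $T^*$. Then
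\[
\tilde u=u\Theta^{-1}\quad\text{and}\quad w=u^*\Theta^{-1}
\]
are uniformly bounded in $C^\infty(\Sn)$, and the rescaled principal curvatures $\kappa_i\Theta$ and $\tilde\kappa_i\Theta^{-1}$ lie between positive constants.
\item There are $\delta>0$ and constants $c_m$ such that
\[
\norm{\tilde u-1}_{C^m(\Sn)}+\norm{w+1}_{C^m(\Sn)}\le c_m\Theta^\delta\qquad\forall\, m\in\mathbb N,
\]
i.e., the convergence is exponential in the rescaled time $-\log\Theta$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.2]{Yu}. There $M_0$ has to be horoconvex in case (1), i.e.\ $\kappa_i\ge1$, and (iv) requires that $F$ be strictly concave or equal to $\frac1nH$.

We briefly recall the earlier proofs. Contraction to a round point in curved ambient spaces goes back to Huisken \cite{Hui86} and Andrews \cite{And94b}. Yu derives the curvature pinching from two applications of Andrews' tensor maximum principle \cite{And07} and a constant rank theorem in case (1), and from \cite{GerP} in case (2). The lower speed bound comes from the parabolic Harnack inequality. Roundness is proved as in \cite{Hui84,GerS}, by $L^p$-estimates, the Hoffman--Spruck Sobolev inequality and a Stampacchia iteration. The recent work of Luo, Wei and Zhou \cite{LWZ} on hypersurfaces of positive sectional curvature also uses this iteration and keeps the strict concavity. In Euclidean space, Andrews and Langford \cite{AL} obtained roundness from two-sided non-collapsing estimates by a blow-up argument, which by itself gives no rate.

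Three steps of our proof appear to be new. First, the inequality $\kappa_i>\tanh\Theta+\epsilon F$ is preserved in case (1). For small $\epsilon$ it holds on every horoconvex $M_0$, so neither the preservation of horoconvexity nor a constant rank theorem is needed (Lemma \ref{lower-pinch}). Second, the lower speed bound follows from the maximum principle (Lemma \ref{lower-speed}). Third, with $f=F^{-2}\abs A^2-n$, the integral of $e^{\lambda f}-1$ over the polar hypersurface satisfies a linear differential inequality (Lemma \ref{energy}). This gives roundness and its rate at once. The good gradient term comes from the convexity of $\abs A^2$, so $F$ need not be strictly concave.

The other steps follow known ideas. The use of inverse concavity is due to Andrews \cite{And07}, see also \cite{AL}, and the proof of Theorem \ref{pinch} is a variant of Gerhardt's in \cite{GerP}. The radius comparison is from \cite{And94} and is transferred to $\Hn$ as in \cite{Yu}. The upper speed bound is Tso's argument \cite{Tso}, and the rescaling is that of \cite{GerS,Yu}. The function $f$ and the idea of combining its evolution with a Poincar\'e type inequality come from \cite{Hui84,GerS}. We prove all these steps. The standard facts that we quote are stated in Section \ref{sec:facts} or where they are used.

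\section{Setting and standard facts}\label{sec:facts}
We write points of Minkowski space $\mathbb R^{n+1,1}$ as $x=(x^0,x')$. With $\xi\in\Sn$,
\[
\Hn=\{(\cosh r,\sinh r\,\xi):r\ge0\},\qquad N=\{(-\sinh\tau,\cosh\tau\,\xi):\tau\in\mathbb R\}.
\]
The Beltrami point is $(1,0)$. Let $\sigma$ be the metric of $\Sn$ and $D$ its connection. The metric of $N$ is $-d\tau^2+\cosh^2\tau\,\sigma$, and $\tau$ is future directed, as in \cite{Yu}. Isometries of $\Hn$ are Lorentz transformations, and thus act on $N$ as well.

The letter $c$ denotes positive constants that depend only on $F$ and $M_0$ and may change from line to line, and $a\approx b$ means $c^{-1}b\le a\le cb$. A family is \emph{bounded in} $C^\infty$ if each $C^m(\Sn)$-norm is bounded independently of $t$.

A closed, connected, strictly convex hypersurface $M\subset\Hn$ bounds a convex body $\hat M$, cf.\ \cite[Chapter 10]{Ger06}. We denote its metric by $g$, its connection by $\nabla$, its Weingarten map by $A=(h^i_j)$ and its principal curvatures by $\kappa_1\le\dots\le\kappa_n$, and we put $H=\sum\kappa_i$. In $\mathbb R^{n+1,1}$ there holds
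\begin{equation}\label{GW}
\nabla_i\nabla_jx=g_{ij}x-h_{ij}\nu,\qquad \nabla_i\nu=h_i^k\nabla_kx,
\end{equation}
and $\nabla_kh_{ij}$ is totally symmetric by the Codazzi equation. If an interior point of $\hat M$ is moved to $(1,0)$, then $M$ is a graph $\{r=u(\xi)\}$ with
\begin{equation}\label{graph}
\begin{aligned}
\nu&=v^{-1}\Big(\sinh u,\ \cosh u\,\xi-\frac{Du}{\sinh u}\Big),\qquad v^2=1+\frac{\abs{Du}^2}{\sinh^2u},\\
g_{ij}&=D_iuD_ju+\sinh^2u\,\sigma_{ij},\\
vh_{ij}&=-D_iD_ju+\sinh u\cosh u\,\sigma_{ij}+2\coth u\,D_iuD_ju,
\end{aligned}
\end{equation}
and \eqref{flow} becomes $\partial_tu=-vF$.

Put $P=\sum F_i$ and $Q=\sum F_i\kappa_i^2$. Homogeneity and concavity give $F=\sum F_i\kappa_i$ and $F(\kappa')\le\sum F_i(\kappa)\kappa_i'$ for $\kappa,\kappa'\in\varGamma_+$. Hence
\begin{equation}\label{elementary}
\kappa_1\le F\le\tfrac1nH,\qquad 1\le P\le F/\kappa_1,\qquad \kappa_1F\le Q\le\kappa_nF.
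\end{equation}
A smooth symmetric concave function of the eigenvalues is a smooth concave function of the symmetric matrix. In an orthonormal principal frame the derivatives of $F$ with respect to $h_{ij}$ are $F^{ij}=F_i\delta^{ij}$ and
\begin{equation}\label{d2F}
d^2F(\eta,\eta)=\sum_{k,l}\frac{\partial^2F}{\partial\kappa_k\partial\kappa_l}\eta_{kk}\eta_{ll}+\sum_{k\ne l}\frac{F_k-F_l}{\kappa_k-\kappa_l}\eta_{kl}^2,
\end{equation}
where the quotient is read as a limit if $\kappa_k=\kappa_l$, cf.\ \cite[Section 5]{And07}.

\begin{lem}\label{algebra}
If $\tilde F$ is convex, then $F\le n\kappa_1$. If $\tilde F$ is concave, then $Q\ge F^2$, and every symmetric matrix $\eta$ satisfies
\begin{equation}\label{invconc}
d^2F(\eta,\eta)\ge\frac2F\Big(\sum_kF_k\eta_{kk}\Big)^2-2\sum_{k,l}\frac{F_k}{\kappa_l}\eta_{kl}^2.
\end{equation}
\end{lem}
\begin{proof}
A convex $\tilde F$ lies above its tangent plane at $(1,\dots,1)$, so $F^{-1}\ge\frac1n\sum\kappa_i^{-1}$. For concave $\tilde F$, the inequality $P\ge1$ applied to $\tilde F$ reads $Q/F^2\ge1$. Moreover, the function
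\[
\psi(s)=1/\tilde F(A^{-1}-sA^{-1}\eta A^{-1})=F\big(A+s\eta+s^2\eta A^{-1}\eta+O(s^3)\big)
\]
has a concave reciprocal. Thus $\psi''(0)\ge2\psi'(0)^2/\psi(0)$, which is \eqref{invconc}.
\end{proof}

Both flows are parabolic. They have unique smooth, strictly convex solutions on maximal time intervals, and \eqref{flow} preserves the inclusion of convex bodies. With $L=\frac d{dt}-F^{kl}\nabla_k\nabla_l$, the standard evolution equations for \eqref{flow} are
\begin{align}
\dot g_{ij}&=-2Fh_{ij},\qquad \dot h^i_j=\nabla^i\nabla_jF+F(h^i_kh^k_j-\delta^i_j),\label{ev-basic}\\
LF&=(Q-P)F,\label{ev-F}\\
Lh^i_j&=(Q+P)h^i_j-2F\delta^i_j+d^2F(\nabla^iA,\nabla_jA),\label{ev-h}
\end{align}
cf.\ \cite[Chapter 2]{Ger06} or \cite[Lemma 2.2]{LWZ}. We also use $\LL=L-2F^{-1}F^{kl}\nabla_kF\,\nabla_l$. By \eqref{ev-F} and the product rule, every function or tensor $S$ satisfies
\begin{equation}\label{quotient}
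\LL(S/F)=F^{-1}\{LS-(Q-P)S\}.
\end{equation}

Finally, we need Krylov's interior $C^{2,\alpha}$-estimate, followed by the Schauder estimates, cf.\ \cite[Section 5.5]{Kry} and \cite[Remark 2.6.2]{Ger06}.

\begin{thm}\label{krylov}
Let $G(r,\xi,U,DU,D^2U)$, where $r$ is a parameter, be smooth on an open set $\varOmega$. Suppose that $\varOmega$ and $G$ are convex with respect to $D^2U$ and that $\partial G/\partial(D^2U)$ is positive definite. Let $U$ be a smooth solution of $\partial_sU=G$ on $[-\theta,0]\times\Sn$, $\theta>0$, for which the arguments of $G$ stay in a compact set $\varOmega'\subset\varOmega$. Then $\norm{U(0,\cdot)}_{C^m}$ is bounded in terms of $m$, $\theta$, $G$ and $\varOmega'$.
\end{thm}

\section{Polar hypersurfaces and dual flows}
The results of this section are known, cf.\ \cite[Section 10.4]{Ger06} and \cite[Section 4]{Yu}. The polar hypersurface $\tilde M$ of $M$ is the image of the Gau{\ss} map $\tilde x=\nu:M\to N$. Let $z=\nu'/\abs{\nu'}$ be its projection to $\Sn$.

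\begin{lem}\label{duality}
The map $z:M\to\Sn$ is a diffeomorphism, and $\tilde M$ is a spacelike graph with past directed normal $\tilde\nu=x$ and principal curvatures $\tilde\kappa_i=\kappa_i^{-1}$. In particular, $M$ is the Gau{\ss} image of $\tilde M$. If $M(t)$ solves \eqref{flow}, then the polar hypersurfaces solve \eqref{dualflow} after a reparametrization.
\end{lem}
\begin{proof}
By \eqref{GW} and the form of the metric of $N$, the metric induced by $\nu$ satisfies
\begin{equation}\label{dualmetric}
0<\tilde g_{ij}=h_i^kh_{kj}\le\abs{\nu'}^2(z^*\sigma)_{ij}.
\end{equation}
So $z$ is a covering of $\Sn$, hence a diffeomorphism. The unit timelike vector $x$ is orthogonal to $\nu$ and $\nabla_i\nu$, and it is past directed since $x^0>0$. The Weingarten map of $\tilde M$ is $A^{-1}$ by \eqref{GW}. Differentiating $\ska{\nu,\nu}=1$ and $\ska{\nu,x}=\ska{\nu,\nabla_ix}=0$ in time, we find
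\begin{equation}\label{nudot}
\dot\nu=-Fx+\nabla^kF\,\nabla_kx.
\end{equation}
The first term is $-\tilde F^{-1}\tilde\nu$, and the second is tangent to $\tilde M$.
\end{proof}

From \eqref{GW}, \eqref{nudot} and the Codazzi equation we obtain $Lx=-Px$ and $L\nu=Q\nu-2Fx$. Thus, for fixed $y\in\Hn$, the functions $V=-\ska{x,y}$ and $\chi=-\ska{\nu,y}$ satisfy
\begin{equation}\label{Vchi}
LV=-PV,\qquad L\chi=Q\chi-2FV,\qquad\nabla_i\chi=h_i^k\nabla_kV.
\end{equation}
Let $y$ be an interior point of $\hat M$ and the center of the polar coordinates. Then $\chi$ is the hyperbolic sine of the distance from $y$ to the supporting hyperplane at $x$. Together with \eqref{graph} this gives
\begin{equation}\label{chi}
V=\cosh u,\qquad \sinh(\min u)\le\chi=\frac{\sinh u}v,\qquad\abs{\nabla V}^2=V^2-1-\chi^2.
\end{equation}

\section{Pinching estimates}
From now on $M(t)$, $0\le t<T^*$, is the maximal solution of \eqref{flow}. Since $F>0$, each body $\hat M(t)$ lies in the interior of the earlier ones. A sphere of radius $r$ moves by $\dot r=-\coth r$ and vanishes after time $\log\cosh r$. By comparison, $T^*\le\log\cosh R$. Hence $\Theta=\arccosh e^{T^*-t}$ satisfies
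\begin{equation}\label{Theta}
\Theta\le R,\qquad\dot\Theta=-\coth\Theta,\qquad-\Theta\dot\Theta\approx1.
\end{equation}

\begin{lem}\label{lower-pinch}
There is $\epsilon>0$ such that $\kappa_1\ge\epsilon F$ on $[0,T^*)$.
\end{lem}
\begin{proof}
In case (2) this is Lemma \ref{algebra}. In case (1) put $a=\tanh\Theta$, so that $\dot a=a-a^{-1}$. Since $a(0)\le\tanh R$, the tensor
\[
S^i_j=h^i_j-(a+\epsilon F)\delta^i_j
\]
is positive definite at $t=0$ for some $\epsilon>0$. Suppose there is a first time and a point at which $\kappa_1=a+\epsilon F$. There we choose an orthonormal principal frame $(e_i)$ and put $\eta_{kl}=\nabla_1h_{kl}$. By \eqref{ev-F}, \eqref{ev-h}, $Q\ge F^2$ and $P\ge1$,
\begin{equation}\label{reaction}
\begin{split}
LS^1_1-d^2F(\eta,\eta)&=aQ+(a+2\epsilon F)P-2F-\dot a\\
&\ge a^{-1}(aF-1)^2+2\epsilon F>0.
\end{split}
\end{equation}
We show that the left-hand side is also nonpositive.

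Extend $e_1$ to a time independent vector field $X$ with $\nabla_kX=\sum_{l>1}b_{kl}e_l$ at the given point, where the $b_{kl}$ are arbitrary. The function $\phi=g(SX,X)$ is nonnegative up to the given time and vanishes at the point. So $\nabla\phi=0$ and $L\phi\le0$ there. Since $\nabla_kS_{1l}=\eta_{kl}$ for $l>1$, we infer $\eta_{11}=\epsilon\nabla_1F$ and
\[
LS^1_1\le2\sum_k\sum_{l>1}F_k\{2b_{kl}\eta_{kl}+(\kappa_l-\kappa_1)b_{kl}^2\}.
\]
Let $J=\{l:\kappa_l>\kappa_1\}$. Minimizing over $b_{kl}$ shows that $\eta_{kl}=0$ for $l\notin J\cup\{1\}$ and that
\[
LS^1_1\le-\varSigma,\qquad\varSigma=2\sum_k\sum_{l\in J}\frac{F_k\eta_{kl}^2}{\kappa_l-\kappa_1}.
\]
Now we split off the entries $\eta_{1l}=\eta_{l1}$, $l\in J$, by means of \eqref{d2F}, and apply \eqref{invconc} to the remaining matrix:
\[
d^2F(\eta,\eta)\ge2\Big(\frac1F-\frac{\epsilon^2F_1}{\kappa_1}\Big)(\nabla_1F)^2-2\sum_{k,l\in J}\frac{F_k}{\kappa_l}\eta_{kl}^2+2\sum_{l\in J}\frac{F_l-F_1}{\kappa_l-\kappa_1}\eta_{1l}^2.
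\]
The first term is nonnegative, because $\epsilon\le\kappa_1/F$ and $F_1\kappa_1\le F$. The second and third are bounded from below by the terms of $-\varSigma$ with $k\in J$ and $k=1$, respectively. Hence $d^2F(\eta,\eta)\ge-\varSigma\ge LS^1_1$, contradicting \eqref{reaction}.
\end{proof}

Define
\[
B=F^{-1}A,\qquad f=\abs B^2-n.
\]
Since $B$ has trace $H/F\ge n$, there holds
\begin{equation}\label{B-I}
\abs{B-I}^2\le f.
\end{equation}

\begin{thm}\label{pinch}
On $[0,T^*)$ we have $\kappa_i\approx F$, $F_i\approx1$, $f\le c$, and
\begin{equation}\label{ev-f}
\LL f\le-c^{-1}\abs{\nabla B}^2+c.
\end{equation}
\end{thm}
\begin{proof}
By \eqref{ev-h} and \eqref{quotient}, $\LL B^i_j=2PB^i_j-2\delta^i_j+F^{-1}d^2F(\nabla^iA,\nabla_jA)$. As $B>0$ and $F$ is concave,
\begin{equation}\label{ev-B}
\LL\abs B^2\le4P\abs B^2-2F^{kl}\ska{\nabla_kB,\nabla_lB}.
\end{equation}
Lemma \ref{lower-pinch} and \eqref{elementary} give $P\le\epsilon^{-1}$. Since $T^*$ is finite, $\abs B\le c$ by the maximum principle. So $\kappa/F$ stays in a compact subset of $\varGamma_+$, whence $F_i\approx1$. Now \eqref{ev-B} yields \eqref{ev-f}.
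\end{proof}

\section{Convergence to a point}
Let $\rho(t)$ be the inradius of $\hat M(t)$.

\begin{lem}\label{radii}
There holds $\diam\hat M(t)\le c\rho(t)$.
\end{lem}
\begin{proof}
The Beltrami map $x\mapsto Y=x'/x^0$ sends geodesics to straight lines, and on the compact convex image of $\hat M_0$ the hyperbolic and Euclidean metrics are equivalent. Since $x=x^0(1,Y)$, the vector $\nu'$ is a Euclidean normal of the image of $M(t)$, and $h_{ij}=-x^0\ska{\partial_i\partial_jY,\nu'}$. Thus the two second fundamental forms are proportional. By Theorem \ref{pinch} it suffices to prove the claim for a Euclidean convex body whose principal radii at each point have ratios at most $c$.

Take the centroid of this body as origin and let $s>0$ be its support function. The boundary point with normal $\xi$ is $Y=s\xi+Ds$, and the principal radii are the eigenvalues of $DY=D^2s+s\sigma$. Fix $e\in\Sn$. The classical inequality $s(-e)\le(n+1)s(e)$ for the centroid \cite[\S34]{BF} gives $\abs{\ska{Y,e}}\le(n+1)s(e)$. The function $\ell=\ska{\xi,e}$ satisfies $\Delta\ell=-n\ell$ and $\abs{D\ell}^2=1-\ell^2$. Integrating by parts on $\Sn$, we find
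\[
\begin{split}
c\,s(e)&\ge n\int\ska{Y,e}\ell=\int(D^2s+s\sigma)(D\ell,D\ell)\\
&\ge c^{-1}\int(\Delta s+ns)(1-\ell^2)=c^{-1}\int s\,\{n-2+(n+2)\ell^2\}.
\end{split}
\]
If $s$ is maximal at $\xi_0$, then $Y(\xi_0)=s(\xi_0)\xi_0$, so $s\ge\frac12\max s$ on the cap $\{\ska{\xi,\xi_0}\ge\frac12\}$. As $n\ge2$, the last integral is at least $c^{-1}\max s$. Hence $\max s\le c\min s$.
\end{proof}

\begin{lem}\label{upper-speed}
On $M(t)$ there holds $F\le c/\rho(t)$.
\end{lem}
\begin{proof}
Fix $t_1$, put $\rho=\rho(t_1)$, and let $y$ be the center of an inball of $\hat M(t_1)$. For $t\le t_1$ we have $\chi\ge\rho$ by \eqref{chi}, so that $\phi=(\chi-\rho/2)/F\ge\rho/(2F)$. By \eqref{quotient}, \eqref{Vchi} and $Q\ge\kappa_1F\ge\epsilon F^2$,
\[
\LL\phi=P\phi-2V+\frac{\rho Q}{2F}\ge-c+\tfrac12\epsilon\rho F.
\]
Thus $\rho F\le c$ at a point where $\phi$ attains its minimum over $0\le t\le t_1$; if this happens at $t=0$, we use $\rho\le R$ instead. Hence $\phi\ge c^{-1}\rho^2$ everywhere. At time $t_1$ we have $\chi\le c\rho$ by Lemma \ref{radii}, and the claim follows.
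\end{proof}

The next lemma serves both to continue the flow and to estimate the rescaled flow.

\begin{lem}\label{regularity}
Let $0<r\le R$ and $\varLambda\ge1$. Suppose that on $[t_1-r^2/\varLambda,t_1]\subset[0,T^*)$ the $M(t)$ are graphs around a fixed interior point, and that $u/r$ and all $r\kappa_i$ lie in $[\varLambda^{-1},\varLambda]$. Then $\norm{u(t_1,\cdot)/r}_{C^m}\le c(m,\varLambda)$, independently of $r$ and $t_1$.
\end{lem}
\begin{proof}
Put $U=u/r$ and $\vartheta=r^{-1}\sinh(rU)$; the latter is smooth in $(r,U)$ also at $r=0$. By \eqref{graph}, $v^2=1+\vartheta^{-2}\abs{DU}^2$ and
\begin{equation}\label{scaled}
\begin{aligned}
r^{-2}g_{ij}&=D_iUD_jU+\vartheta^2\sigma_{ij},\\
r^{-1}h_{ij}&=v^{-1}\{-D_iD_jU+\cosh(rU)(\vartheta\sigma_{ij}+2\vartheta^{-1}D_iUD_jU)\}.
\end{aligned}
\end{equation}
The $r\kappa_i$ are the eigenvalues of the second form with respect to the first. Now \eqref{chi} bounds $v$, hence $DU$, and \eqref{scaled} then bounds $D^2U$, all in terms of $\varLambda$. In the time $s=(t-t_1)/r^2$ the flow reads $\partial_sU=-vF(r\kappa_i)$. The right-hand side is elliptic and convex in $D^2U$ on the set where $U>0$ and $r^{-1}h_{ij}>0$, and it is smooth up to $r=0$. So Theorem \ref{krylov} applies.
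\end{proof}

\begin{thm}\label{point}
The $M(t)$ shrink to a point $x_0$, which is interior to every $\hat M(t)$. In polar coordinates around $x_0$,
\begin{equation}\label{C0}
\min u\le\Theta\le\max u\le c\Theta,\qquad\Theta F\le c.
\end{equation}
\end{thm}
\begin{proof}
Suppose $\rho(t)\ge r>0$ for all $t$. Then the nested bodies $\hat M(t)$ contain a common ball of radius $r$. The speed is bounded from above by Lemma \ref{upper-speed}, and away from zero since $LF\ge-cF$. By Theorem \ref{pinch} the curvatures stay in a compact subset of $\varGamma_+$, and by Lemma \ref{regularity} the decreasing graph functions converge smoothly as $t\to T^*$. The limit is strictly convex, so the flow can be continued, a contradiction. Thus $\rho(t)\to0$, and by Lemma \ref{radii} the bodies shrink to a point $x_0$. It is interior to each of them, as they are strictly nested.

A ball contained in $\hat M(t)$ cannot survive beyond $T^*$, and a ball containing $\hat M(t)$ cannot vanish before $T^*$. Hence $\min u\le\Theta\le\max u$ for any choice of interior center. The center of an inball gives $\rho\le\Theta\le\diam\hat M(t)\le c\rho$. Together with Lemma \ref{upper-speed} this proves \eqref{C0}.
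\end{proof}

\section{The rescaled flow}
From now on $y=x_0$ is the Beltrami point and the center of the polar coordinates.

\begin{lem}\label{lower-speed}
There holds $\Theta F\ge c^{-1}$.
\end{lem}
\begin{proof}
Let $q=\abs{\nabla V}^2=V^2-1-\chi^2$. By \eqref{chi} and \eqref{C0} we have $1\le V\le c$, $0<\chi\le c\Theta$ and $q\le c\Theta^2$. In a principal frame \eqref{Vchi} gives $\nabla_iq=2(V-\chi\kappa_i)\nabla_iV$ and
\[
\begin{split}
Lq&=-2PV^2-2Q\chi^2+4FV\chi+2\sum_iF_i(\kappa_i^2-1)(\nabla_iV)^2\\
&\le-2+c\,\Theta F+c(\Theta F)^2,
\end{split}
\]
where we used Theorem \ref{pinch}. Also $\chi\kappa_i\le c\,\Theta F$. So there is a constant $\epsilon_0>0$ such that
\begin{equation}\label{flat}
Lq\le-1\quad\text{and}\quad\abs{\nabla q}^2\ge q\qquad\text{wherever }\Theta F\le\epsilon_0.
\end{equation}
For $\beta>0$ consider
\[
W=\log(\Theta F)-\beta\Theta^{-2}q.
\]
Suppose that $W$ attains its minimum over $0\le t\le t_1$ at a point with $t>0$ and $\Theta F\le\epsilon_0$. There $\nabla\log F=\beta\Theta^{-2}\nabla q$, and by \eqref{ev-F}, \eqref{Theta} and \eqref{flat},
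\[
\begin{split}
0\ge\Theta^2LW&=\Theta\dot\Theta\,(1+2\beta\Theta^{-2}q)+\Theta^2(Q-P)-\beta Lq+\beta^2\Theta^{-2}F^{ij}\nabla_iq\nabla_jq\\
&\ge\beta-c+(c^{-1}\beta^2-c\beta)\,\Theta^{-2}q,
\end{split}
\]
with $c$ independent of $\beta$ and $t_1$. We fix $\beta$ so large that this is impossible. Then the minimum is attained at $t=0$ or where $\Theta F>\epsilon_0$. Since $\Theta^{-2}q\le c$, in both cases $\log(\Theta F)\ge W\ge-c$ everywhere.
\end{proof}

\begin{thm}\label{rescaled}
We have $\Theta\kappa_i\approx1$, $\tilde u\approx1$ and $\Theta^{-2}g\approx\sigma$. In the graph parametrization $\tilde u$, $v$, $\Theta^{-2}g$ and $B$ are bounded in $C^\infty$.
\end{thm}
\begin{proof}
The first claim follows from Theorem \ref{pinch}, \eqref{C0} and Lemma \ref{lower-speed}. Integrating $\partial_tu=-vF\le c^{-1}\dot\Theta$ from $t$ to $T^*$ gives $u\ge c^{-1}\Theta$, so $\tilde u\approx1$. For $t_1$ near $T^*$ put $r=\Theta(t_1)$. By \eqref{Theta}, $\Theta\approx r$ on $[t_1-r^2,t_1]$. Hence Lemma \ref{regularity} bounds $\tilde u$ in $C^\infty$, and the rest follows from \eqref{scaled}.
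\end{proof}

\section{Convergence to a sphere}
Let $d\mu$ be the area element of $M(t)$. We first show that $\nabla B$ controls both $\nabla A$ and $f$.

\begin{lem}
On $M(t)$ there holds
\begin{gather}
\abs{\nabla F}+\abs{\nabla A}\le cF\abs{\nabla B},\label{codazzi}\\
\Theta^{-2}\int f\,d\mu\le c\int(\abs{\nabla B}^2+1)\,d\mu.\label{poincare}
\end{gather}
\end{lem}
\begin{proof}
Given $k$, choose $i\ne k$. In a principal frame the Codazzi equation $\nabla_kh_{ii}=\nabla_ih_{ik}$ reads $B_{ii}\nabla_kF=F(\nabla_iB_{ik}-\nabla_kB_{ii})$, without summation. Since $B_{ii}\approx1$ and $A=FB$, this gives \eqref{codazzi}.

The principal planes have sectional curvatures $\kappa_i\kappa_j-1$. Integrating by parts twice and using the Ricci identity, we obtain Berger's formula, cf.\ \cite{BE},
\begin{equation}\label{berger}
\int\big(\abs{\operatorname{div}B}^2-\nabla_kB_{ij}\nabla^iB^{kj}\big)\,d\mu=\int\sum_{i<j}(\kappa_i\kappa_j-1)\frac{(\kappa_i-\kappa_j)^2}{F^2}\,d\mu.
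\end{equation}
The smooth function $\abs\kappa^2-nF(\kappa)^2$ is nonnegative on $\varGamma_+$ and vanishes at $(1,\dots,1)$, and $f$ is its value at $\kappa/F$. Taylor's formula and $\kappa_1\le F\le\kappa_n$ therefore give $f\le c\abs{B-I}^2\le cF^{-2}(\kappa_n-\kappa_1)^2$. So the integrand on the right of \eqref{berger} is at least $c^{-1}\Theta^{-2}f-c$, while the one on the left is at most $c\abs{\nabla B}^2$.
\end{proof}

Let $K=\det A$. By \eqref{dualmetric}, $K\,d\mu$ is the area element of the polar hypersurface. We integrate against it because its evolution contains no zero order term of size $F^2$.

\begin{lem}\label{energy}
There is $\gamma>0$ such that $\int fK\,d\mu\le c\Theta^\gamma$.
\end{lem}
\begin{proof}
The cofactor tensor $K^{ij}=K(h^{-1})^{ij}$ is positive definite, and it is divergence free by the Codazzi equation. From \eqref{ev-basic},
\[
\tfrac d{dt}(K\,d\mu)=K^{ij}(\nabla_i\nabla_jF-Fg_{ij})\,d\mu\le K^{ij}\nabla_i\nabla_jF\,d\mu.
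\]
For $\lambda\ge1$ define
\[
E(t)=\int(e^{\lambda f}-1)K\,d\mu.
\]
We express $\dot f$ through $\LL f$ and integrate the two second order terms by parts. Since $f\ge0$, this gives
\[
\dot E\le\int\lambda e^{\lambda f}\{\LL f-\lambda F^{ij}\nabla_if\nabla_jf+Z^j\nabla_jf\}K\,d\mu,
\]
where
\[
Z^j=2F^{-1}F^{ij}\nabla_iF-K^{-1}\nabla_i(KF^{ij})-K^{-1}K^{ij}\nabla_iF.
\]
By homogeneity, Theorem \ref{pinch} and \eqref{codazzi}, $\abs Z\le cF^{-1}\abs{\nabla A}\le c\abs{\nabla B}$. In view of \eqref{ev-f} the expression in braces is at most
\[
c-c^{-1}\abs{\nabla B}^2-c^{-1}\lambda\abs{\nabla f}^2+c\abs{\nabla B}\abs{\nabla f},
\]
with $c$ independent of $\lambda$. We fix $\lambda$ so large that this is at most $c-(2c)^{-1}\abs{\nabla B}^2$. Now $\lambda e^{\lambda f}\approx1$, $e^{\lambda f}-1\approx f$, $K\approx\Theta^{-n}$ and $\int d\mu\approx\Theta^n$. Hence \eqref{poincare} yields
\[
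\dot E\le-c^{-1}\Theta^{-2}E+c.
\]
By \eqref{Theta}, $\frac d{dt}(\Theta^{-\gamma}E)\le c\Theta^{-\gamma}$ for small $\gamma\in(0,1)$, and the right-hand side is integrable over $[0,T^*)$.
\end{proof}

If a family $\psi$ of tensor fields on $\Sn$ is bounded in $C^\infty$, then
\begin{equation}\label{interpolation}
\norm\psi_{C^m}\le c_m\norm\psi_{L^2}^{1/2},
\end{equation}
because $\norm\psi_{H^k}^2\le c_k\norm\psi_{L^2}\norm\psi_{H^{2k}}$ and $H^k\subset C^m$ for large $k$.

\begin{thm}\label{round}
There holds $\abs{\tilde u-1}\le c\Theta^{\gamma/4}$.
\end{thm}
\begin{proof}
By \eqref{B-I}, Theorem \ref{rescaled} and Lemma \ref{energy}, $\norm{B-I}^2_{L^2(\Sn)}\le c\Theta^\gamma$. So $\norm{B-I}_{C^1(\Sn)}\le c\Theta^{\gamma/4}$ by \eqref{interpolation}. Since $\Theta^{-2}g$ is equivalent to $\sigma$ and bounded in $C^\infty$, this implies $\Theta\abs{\nabla B}\le c\Theta^{\gamma/4}$. The intrinsic diameter of $M(t)$ is at most $c\Theta$, so \eqref{codazzi} gives $\osc F\le c\Theta^{\gamma/4-1}$.

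At the extrema of $u$ we have $v=1$. Hence the locally Lipschitz function $\osc u$ satisfies
\[
-\tfrac d{dt}\osc u\le\osc F\le-c\,\Theta^{\gamma/4}\dot\Theta
\]
for almost every $t$. Integration from $t$ to $T^*$ yields $\osc u\le c\Theta^{1+\gamma/4}$. The claim follows, since $\min u\le\Theta\le\max u$.
\end{proof}

\section{The inverse curvature flow}
It remains to transfer the estimates to de Sitter space.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{duality} and uniqueness, the polar hypersurfaces of the $M(t)$ form the solution of \eqref{dualflow} on $[0,T^*)$. Their principal curvatures satisfy $\tilde\kappa_i=\kappa_i^{-1}\approx\Theta$. So the speed $\tilde F^{-1}$ blows up at $T^*$, and this interval is maximal for \eqref{dualflow} too. This proves (i).

As $\nu^0=\chi$, the graph function of $\tilde M(t)$ is determined by
\begin{equation}\label{ustar}
u^*\circ z=-\arcsinh\chi,\qquad z=\frac{\nu'}{\sqrt{1+\chi^2}}.
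\end{equation}
From \eqref{chi} we deduce
\begin{equation}\label{w}
0<\min\tilde u\le-w\le\max\tilde u.
\end{equation}
By \eqref{graph} and Theorem \ref{rescaled}, $\Theta^{-1}\chi$ and $\nu'$ are bounded in $C^\infty$. By \eqref{ustar} the same holds for $w\circ z$ and for the diffeomorphisms $z:\Sn\to\Sn$. Furthermore, \eqref{dualmetric} gives $z^*\sigma\ge c^{-1}\Theta^{-2}g\ge c^{-1}\sigma$. Hence $z^{-1}$, and therefore $w$, is bounded in $C^\infty$. Together with Theorem \ref{rescaled} this proves (iii).

The function $u^*=\Theta w$ is negative and tends to $0$ in $C^\infty$. The slice $\{\tau=0\}=N\cap\{x^0=0\}$ is a totally geodesic unit sphere. With Theorem \ref{point} this gives (ii).

Finally, Theorem \ref{round} and \eqref{w} imply $\abs{\tilde u-1}+\abs{w+1}\le c\Theta^{\gamma/4}$, and \eqref{interpolation} yields (iv) with $\delta=\gamma/8$.
\end{proof}

\end{document}
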